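# Optimal Sensing Times Beyond the Liouvillian Gap: A Sharp Delay Law for Finite Open Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how late the quantum Fisher information of a finite Markovian system can peak. The answer is set by the Liouvillian delay $\tau$, the largest Wigner delay of the eigenvalues excited by the probe. For every parameter that leaves the steady state unchanged, a nearly optimal measurement can be made by time $\tau$ plus an explicit correction. The correction is of lower order when many modes overlap. In that regime we also prove a converse: for any Liouvillian with nondegenerate noise and any full-rank probe, the choice of parameter can place the peak anywhere between $0$ and $\tau$. For $d$ levels and a steady state that is not too close to singular, the worst case is $(2+o(1))d^2$ inverse gaps. For a four-level model of bath-induced coherence, we bound the optimal time uniformly in the bath parameters and determine exactly when a cavity makes both coherence parameters estimable at stationarity.

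## I. Introduction

The quantum Fisher information (QFI) limits the precision with which a parameter can be inferred from a quantum state [1,2]. In an open system, dissipation both encodes and erases this information, so the QFI often peaks at a finite time [3]. General precision bounds are known when the probe can be controlled or reset [4,5]. Here we ask when a freely relaxing probe should be measured.

The usual estimate of this time is the inverse Liouvillian gap. However, the gap can misjudge even the relaxation of the state [6,7], and general spectral bounds on relaxation involve all eigenvalues [8]. Recent work on thermometry also shows that transient precision depends on the modes populated by the probe [9,10].

Brahma, Kalita and Goswami [11] studied this question for bath-induced coherence. From numerical results and a two-mode truncation of a spectral expansion, they concluded that the optimal time has no general scaling with the inverse gap, whatever the number of participating modes. This leaves open which optimal times a given Liouvillian allows, and which spectral quantity limits them.

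We answer both questions, with no truncation and no assumption of diagonalizability or detailed balance. Up to explicit corrections, the allowed times fill the interval $[0,\tau]$, where $\tau$ is the peak Wigner delay [12] of the excited spectrum. This proves and quantifies the absence of a scaling law. It also shows that there is a universal ceiling, which does depend on the participating modes.

Our tools have established origins. Szehr, Reeb and Wolf introduced Blaschke products and model spaces into the study of Markov convergence [8]. Bounds confining weighted polynomials and exponential sums to finite intervals are known in approximation theory [13,14]. In our notation, Theorem 3.1 of Ref. [14] confines a sum of $m$ exponentials, with decay rates at least $\Delta$, to times below $4.5m/\Delta$. We need a version that is sharp for each individual spectrum, and we transfer it to the time-dependent Fisher metric.

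Section II defines the dynamics and Sec. III states the results. Section IV treats the cavity-coupled model, and Sec. V contains the general proofs.

## II. Nonequilibrium Model Dynamics

Let $\mathcal L_\theta$ be a differentiable family of Lindblad generators on $d$ levels. At the working point $\theta=0$, write $\mathcal L=\mathcal L_0$ and $\mathcal L'=\partial_\theta\mathcal L_\theta$. We assume that $\mathcal L$ drives every state to a full-rank state $\sigma$, whose smallest eigenvalue is $\sigma_{\min}$. The Liouvillian gap is $\Delta_{\mathcal L}$. For a $\theta$-independent probe $\rho_0\ne\sigma$, put

$$
\rho(t)=e^{t\mathcal L}\rho_0,\qquad X(t)=\rho(t)-\sigma,\qquad Y(t)=\partial_\theta e^{t\mathcal L_\theta}\rho_0 .
$$

Our running example is the model of Ref. [11]. Two degenerate levels $|1\rangle,|2\rangle$ couple to $|a\rangle$ through a hot bath and to $|b\rangle$ through a cold bath. With $c=\operatorname{Re}\rho_{12}$ and $j=1,2$,

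$$
\begin{aligned}
\dot\rho_{jj}/r&=-n\rho_{jj}+\tilde n_h\rho_{aa}+\tilde n_c\rho_{bb}-yc,\\
\dot\rho_{aa}/r&=n_h(\rho_{11}+\rho_{22}+2p_hc)-2\tilde n_h\rho_{aa},\\
\dot\rho_{bb}/r&=n_c(\rho_{11}+\rho_{22}+2p_cc)-2\tilde n_c\rho_{bb},\\
\dot c/r&=-\tfrac y2(\rho_{11}+\rho_{22})+p_h\tilde n_h\rho_{aa}+p_c\tilde n_c\rho_{bb}-nc .
\end{aligned}\tag{1}
$$

Here $n_h,n_c>0$ are bath occupations, $\tilde n_\nu=1+n_\nu$, $n=n_h+n_c$ and $y=n_hp_h+n_cp_c$. The coherence parameters satisfy $|p_h|,|p_c|<1$.

Following Holubec and Novotný [15], we use the basis $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, with populations $q_\pm=(\rho_{11}+\rho_{22})/2\pm c$. The difference $\rho_{11}-\rho_{22}$ decouples and decays at rate $rn$. The remaining equations form a classical chain on $\{+,-,a,b\}$, with net flows

$$
J_{\pm\to a}=C_{h\pm}\Big(q_\pm-\frac{\rho_{aa}}{x_h}\Big),\qquad
J_{\pm\to b}=C_{c\pm}\Big(q_\pm-\frac{\rho_{bb}}{x_c}\Big),\tag{2}
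$$

where $C_{\nu\pm}=rn_\nu(1\pm p_\nu)$ and $x_\nu=n_\nu/\tilde n_\nu$. All four flows vanish in the state

$$
\sigma=\frac{\operatorname{diag}(1,1,x_h,x_c)}{2+x_h+x_c}.\tag{3}
$$

The chain is therefore reversible. Its steady state is independent of $p_h$ and $p_c$, which explains the vanishing stationary QFI found in Ref. [11]. The stationary coherence is also exactly zero, so the surviving coherence reported there cannot be a stationary property of Eq. (1).

## III. Results and Discussion

For $\rho\ge0$ and Hermitian $Q$, define

$$
\|Q\|_\rho^2=\sup_{O=O^\dagger}\big[2\operatorname{Tr}(OQ)-\operatorname{Tr}(\rho O^2)\big].\tag{4}
$$

In an eigenbasis of $\rho$, this equals $\sum_{ij}2|Q_{ij}|^2/(\rho_i+\rho_j)$. The QFI is $F(t)=\|Y(t)\|^2_{\rho(t)}$. Results for a QFI matrix follow by taking $\theta$ along any direction in parameter space.

We assume $0<F^*<\infty$, where $F^*=\sup_{t\geq0}F(t)$. For $0<\epsilon\le1/2$, the nearly optimal time is

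$$
t_\epsilon=\inf\{t:F(t)\ge(1-\epsilon)F^*\}.
$$

An exact maximizer of $F$ is denoted by $t^*$.

Let $\mu$ be the monic polynomial of least degree with $\mu(\mathcal L)X(0)=0$. Its roots $\lambda_j=-\gamma_j+i\omega_j$, $j=1,\dots,m$, counted with multiplicity, form the *excited spectrum*. For diagonalizable $\mathcal L$, they are the distinct eigenvalues that occur in $X(t)$. We have $m\le d^2-1$ and $\Delta:=\min_j\gamma_j\ge\Delta_{\mathcal L}$.

The *Liouvillian delay* is

$$
\tau=\max_\omega D(\omega),\qquad
D(\omega)=\sum_{j=1}^m\frac{2\gamma_j}{\gamma_j^2+(\omega-\omega_j)^2}.\tag{5}
$$

The function $D$ is the Wigner delay of a scatterer whose resonances are the excited eigenvalues. Always $2/\Delta\le\tau\le2m/\Delta$. For a real spectrum, $\tau=2\sum_j\gamma_j^{-1}$ is twice the sum of the lifetimes. Modes with well-separated frequencies do not add.

Choose $\Lambda$ such that $\rho_0\le e^\Lambda\sigma$. The value $\Lambda=\ln(1/\sigma_{\min})$ works for every probe. Set

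$$
R=\Lambda+\ln\frac{36m}{\epsilon},\qquad w=\tau^{1/3}(R/\Delta)^{2/3},
$$

$$
T=\min_{0<\alpha<1}\frac{\tau\operatorname{artanh}\alpha+R/\Delta}{\alpha}\ \le\ \tau+\frac32w+\frac{2R}{\Delta}.\tag{6}
$$

Finally, let $\eta(h)$ be the operator norm of $e^{h\mathcal L}$ on traceless Hermitian operators, measured in $\|\cdot\|_\sigma$. By *detailed balance* we mean that $\mathcal L$ is self-adjoint for this Hilbert norm. In that case $\eta(h)=e^{-\Delta_{\mathcal L}h}$.

**Theorem 1 (ceiling).**

(a) If $\mathcal L'\sigma=0$, then $t_\epsilon\le T$.

(b) For every parameter and every $h\ge0$, with $F_\infty=\lim_{t\to\infty}F(t)$,

$$
\big|\sqrt{F(T+h)}-\sqrt{F_\infty}\big|\le[\epsilon+3\eta(h)]\sqrt{F^*}.\tag{7}
$$

Part (b) bounds the saturation time when the steady state is informative. It also locates exact peaks when $F_\infty=0$. Taking $\epsilon=1/2$, the right side of Eq. (7) is smaller than $\sqrt{F^*}$ once $\eta(h)\le e^{-2}$. Under detailed balance, therefore,

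$$
t^*<T+2/\Delta_{\mathcal L}.\tag{8}
$$

Without detailed balance, Lemma 2 below gives $\eta(T_{\mathcal L})\le1/12$, and hence $t^*<T+T_{\mathcal L}$. Here $T_{\mathcal L}$ is Eq. (6) evaluated with $\Lambda=0$, $\epsilon=1/2$ and the minimal polynomial of $\mathcal L$ on traceless operators.

We call the noise *nondegenerate* if the Kossakowski matrix of $\mathcal L$ [16] is positive definite. Such generators are open and dense among Lindbladians.

**Theorem 2 (attainability).** Suppose that the noise is nondegenerate, that $e^{-\Lambda}\sigma\le\rho_0\le e^\Lambda\sigma$, and that $8w\le\tau$. For every $t_0\in[4w,\tau-4w]$, there is a smooth family of Lindbladians through $\mathcal L$, all with the spectrum and steady state of $\mathcal L$, such that

$$
F(t)\le\frac{\epsilon^2}{4}F^*\qquad\text{whenever }|t-t_0|\ge4w .\tag{9}
$$

Under these hypotheses $R/\Delta\le w/\sqrt8$, and the two theorems give our main result:

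$$
\boxed{\ \tau-8w\ \le\ \sup_{\mathcal L':\,\mathcal L'\sigma=0}t_\epsilon\ \le\ \tau+3w,\qquad \frac w\tau=\Big(\frac{R}{\Delta\tau}\Big)^{2/3}.\ }\tag{10}
$$

Equation (10) holds for each fixed Liouvillian and probe. When $\Delta\tau\gg R$, it identifies the latest optimal time with the correct leading constant.

Every earlier time also occurs, to resolution of order $w$. The state $\rho(t)$, the eigenvalues and the modal amplitudes are the same in all these examples. Those data therefore determine the range of optimal times, but not the position within that range.

**Worst case.** Fix $\epsilon$ and $b\ge1$. Over all $d$-level systems with $\sigma_{\min}\ge d^{-b}$, all probes, and all parameters with $\mathcal L'\sigma=0$,

$$
\sup\,\Delta_{\mathcal L}t_\epsilon=2d^2+O\big[(d\ln d)^{2/3}\big].\tag{11}
$$

The upper bound follows from Eq. (6). For the lower bound, start from the depolarizing generator $Q\mapsto(\operatorname{Tr}Q)\mathbb 1/d-Q$. Add an arbitrarily small self-adjoint perturbation on traceless operators that makes their $d^2-1$ eigenvalues distinct. Choose a probe close to $\mathbb 1/d$ that excites all of them. The noise is nondegenerate, and $\Delta\tau$ is arbitrarily close to $2(d^2-1)$, so Theorem 2 applies for large $d$.

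The dependence on $\Lambda$ cannot be removed. Section V E gives a three-level example with $m=2$, $\Delta=1$ and $t_\epsilon=\Lambda/3+O(1)$.

**The four-level model.** The evolution stays in the five-dimensional sector of Eq. (1), so $\eta$ and $\Delta_{\mathcal L}$ may be evaluated there. Equations (2) and (3) give detailed balance.

For the probe $|1\rangle$, we have $e^\Lambda<4$, $m\le4$ and $\tau\le8/\Delta_{\mathcal L}$. With $\epsilon=1/2$, this gives $R<\ln1152$. Choosing $\alpha=3/4$ in Eq. (6) gives $\Delta_{\mathcal L}T<20$, so

$$
t^*<22/\Delta_{\mathcal L}\tag{12}
$$

for all temperatures, all coherence parameters, and any combination of $p_h$ and $p_c$ being estimated. The constant is not optimized.

There is no corresponding lower bound. Take $n_h=n_c=\bar n$ and estimate $p_h$ at $p_h=p_c=0$, with the same probe. The gap is $\Delta=2r\bar n$. With $\Gamma=2r(1+2\bar n)$, Eq. (1) gives

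$$
P:=\rho_{11}+\rho_{22}=1-\frac\Delta\Gamma(1-e^{-\Gamma t}),\qquad
\partial_{p_h}\dot c=-\Delta\,\partial_{p_h}c+\frac{\dot P}{4}.
$$

The state is diagonal and the population derivatives vanish. Hence

$$
F(t)=\frac{4(\partial_{p_h}c)^2}{P}
=\frac{\Delta^2}{4(\Gamma-\Delta)^2}\,\frac{(e^{-\Delta t}-e^{-\Gamma t})^2}{P}.\tag{13}
$$

As $\bar n\to0$, the last fraction has supremum tending to $1$ and is at most $e^{-2\Delta t}/(1-\Delta/\Gamma)$. Thus $\Delta t^*\to0$. In this model the inverse gap limits the optimal time from above only.

**Optimized probes.** Allowing the probe to be chosen removes the dependence on the number of modes under detailed balance.

**Proposition 3.** Let $\mathcal F(t)=\sup_{\rho_0}F(t)$ be bounded. If $\delta=\eta(s)/\sigma_{\min}<1$, then for every parameter

$$
\sup_{t\le s}\mathcal F(t)\ge(1-\sqrt\delta)^2\sup_{t\ge0}\mathcal F(t).
$$

Under detailed balance, a fraction $1-\epsilon$ of the optimum is therefore reached by $s=\Delta_{\mathcal L}^{-1}\ln[4/(\epsilon^2\sigma_{\min})]$.

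## IV. Transient to Steady-State Estimation

In Ref. [11], a cavity adds the rates $g^2\tilde n_\ell$ for $a\to b$ and $g^2n_\ell$ for $b\to a$, where $\tilde n_\ell=1+n_\ell$. A stationary QFI was observed numerically for $g>r$ and a sufficiently hot bath. The exact condition involves the bias

$$
A=\tilde n_\ell x_h-n_\ell x_c .
$$

**Proposition 4.** The stationary QFI matrix for $(p_h,p_c)$ vanishes if and only if $gA=0$. If $gA\ne0$, it has rank two for $p_h\ne p_c$. For $p_h=p_c$ it has rank one, with kernel spanned by $(1,1)$.

*Proof.* Write $\rho_{aa}=x_hu$ and $\rho_{bb}=x_cv$. By Eq. (2), stationarity of $q_\pm$ requires

$$
q_\pm=\frac{C_{h\pm}u+C_{c\pm}v}{C_{h\pm}+C_{c\pm}}.\tag{14}
$$

The net flow from the ground states into $a$ is then $K(v-u)$, where $K=\sum_\pm C_{h\pm}C_{c\pm}/(C_{h\pm}+C_{c\pm})$. Equating it to the cavity flow $g^2(\tilde n_\ell x_hu-n_\ell x_cv)$ gives

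$$
u=\frac{K+g^2n_\ell x_c}{\mathcal N},\qquad v=\frac{K+g^2\tilde n_\ell x_h}{\mathcal N},\tag{15}
$$

where $\mathcal N$ normalizes the state.

This state is diagonal in the fixed basis $\{+,-,a,b\}$. A direction $\xi=(\xi_h,\xi_c)$ thus lies in the kernel of the QFI matrix exactly when all population derivatives along $\xi$ vanish.

If $gA=0$, then $u=v$ and the state is Eq. (3), so the matrix vanishes. Otherwise,

$$
\frac{q_\pm-u}{v-q_\pm}=\frac{n_c(1\pm p_c)}{n_h(1\pm p_h)} .
$$

A kernel vector must then satisfy $\xi_c(1\pm p_h)=\xi_h(1\pm p_c)$ for both signs. For $\xi\neq0$, this forces $\xi_c=\xi_h$ and $p_h=p_c$. Conversely, along $p_h=p_c$ both $K=2rn_hn_c/n$ and the weights in Eq. (14) are constant, so the state does not change. ∎

There is consequently no threshold at $g=r$, although the stationary QFI is only $O(g^4)$ at weak coupling. Equations (14) and (15) also give

$$
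c=\frac{g^2A\,n_hn_c\,(p_c-p_h)}{\mathcal N\,(n^2-y^2)}.\tag{16}
$$

The need for unequal coherence parameters has a counterpart in quantum-dot engines [17]. Here it yields a metrological criterion: both parameters are locally estimable from the steady state exactly when that state carries coherence.

## V. Analytical Theory of the Sensing Window

We choose the unit of time so that $\Delta=1$. Then $2\le\tau\le2m$. We also set

$$
\beta=6me^{-R}=\epsilon e^{-\Lambda}/6 .
$$

### A. The Fisher norm

Equation (4) has three standard consequences:

- **(F1)** If $\rho\le\kappa\rho'$, then $\|Q\|_{\rho'}^2\le\kappa\|Q\|_\rho^2$.
- **(F2)** For a positive trace-preserving map $\Phi$, $\|\Phi Q\|_{\Phi\rho}\le\|Q\|_\rho$.
- **(F3)** $|\operatorname{Tr}(OQ)|^2\le\|Q\|_\rho^2\operatorname{Tr}(\rho O^2)$ for Hermitian $O$.

Properties (F1) and (F3) follow by rescaling $O$. Property (F2) follows from Kadison's inequality $\Phi^\dagger(O^2)\ge\Phi^\dagger(O)^2$ [18]. In particular, $e^{t\mathcal L}$ contracts $\|\cdot\|_\sigma$.

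### B. Exponential sums and the delay

Let $E$ be the $m$-dimensional space of complex solutions of $\mu(d/dt)f=0$. It is invariant under translation and, since $\mu$ is real, under conjugation. Every linear functional of $X(t)$ belongs to $E$.

In $L^2$ norms and in the transform $\hat f(z)=\int e^{-zt}f(t)\,dt$, we restrict elements of $E$ to $t\ge0$. Define the Blaschke product

$$
B(z)=\prod_{j=1}^m\frac{z+\bar\lambda_j}{z-\lambda_j},
$$

which has modulus one on the imaginary axis. Let $\omega_*$ maximize $D$.

**Lemma 1.** For $0<\alpha<1$ and real $\omega$,

$$
\alpha\tau\big[1-\alpha^2-(\omega-\omega_*)^2\big]\le\ln|B(-\alpha+i\omega)|\le\tau\operatorname{artanh}\alpha .
$$

*Proof.* Put $\zeta_j=\gamma_j+i(\omega-\omega_j)$. Then $|\zeta_j|\ge1$ and $D(\omega)=\sum_j2\gamma_j/|\zeta_j|^2$. The middle expression is

$$
I=\sum_j\ln\Big|\frac{\zeta_j+\alpha}{\zeta_j-\alpha}\Big|=\sum_j\operatorname{artanh}\frac{2\alpha\gamma_j}{|\zeta_j|^2+\alpha^2}.
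$$

It vanishes at $\alpha=0$, and

$$
\partial_\alpha I=\sum_j\frac{2\gamma_j(|\zeta_j|^2-\alpha^2)}{|\zeta_j^2-\alpha^2|^2}
\le\sum_j\frac{2\gamma_j}{|\zeta_j|^2-\alpha^2}\le\frac{\tau}{1-\alpha^2}.
$$

Integration gives the upper bound.

Since $\operatorname{artanh}x\ge x$, we also have $I\ge\alpha(1-\alpha^2)D(\omega)$. The second derivative of the $j$th Lorentzian in Eq. (5) is at least $-2/\gamma_j^2$ times that Lorentzian. Thus $D''\ge-2\tau$, and $D(\omega)\ge\tau[1-(\omega-\omega_*)^2]$. Combining these inequalities gives the lower bound. ∎

We also need a known pointwise inequality [14,19]:

$$
|f(t)|^2\le2m\int_{t-1/2}^{t+1/2}|f(s)|^2ds,\qquad f\in E.\tag{17}
$$

We recall the translation argument (see also Ref. [20]), which allows repeated roots. Take an orthonormal basis $e_j$ of $E$ in $L^2[0,1/2]$. The function $\sum_j|e_j|^2$ has integral $m$, so it is at most $2m$ at some $s_0\in[0,1/2]$. Cauchy–Schwarz gives $|f(s_0)|^2\le2m\int_0^{1/2}|f|^2$ for every $f\in E$. Applying this to $f(\cdot+t-s_0)$ proves Eq. (17).

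**Lemma 2.** If $f\in E$ and $t\ge T$, then $|f(t)|\le\beta\sup_{s\ge0}|f(s)|$. The same bound holds, in any norm, for vector-valued solutions of $\mu(d/dt)f=0$.

*Proof.* The transform $\hat f$ is a polynomial of degree less than $m$ divided by $\mu$. Hence $\hat f/B$ vanishes at infinity and has poles only in the right half-plane. It is the transform of a function $k$ supported on $t\le0$, and $\|k\|_2=\|f\|_2$.

Plancherel's theorem on $\operatorname{Re}z=-\alpha$ and Lemma 1 give

$$
\|e^{\alpha t}f\|_2\le e^{\tau\operatorname{artanh}\alpha}\|e^{\alpha t}k\|_2\le e^{\tau\operatorname{artanh}\alpha}\|f\|_2.\tag{18}
$$

For $\alpha=1/2$, this implies

$$
\int_{3\tau/2}^\infty|f|^2\le e^{-3\tau/2}\,3^\tau\|f\|_2^2\le\tfrac12\|f\|_2^2,
$$

because $\tau\ge2$. Therefore $\|f\|_2^2\le3\tau\sup|f|^2\le6m\sup|f|^2$.

For $t\ge1/2$, Eqs. (17) and (18) now yield

$$
|f(t)|^2\le12e\,m^2\,e^{2\tau\operatorname{artanh}\alpha-2\alpha t}\sup|f|^2 .
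$$

Take the minimizing $\alpha$ in Eq. (6), and use $12e<36$. This proves the scalar bound. Applying it to linear functionals proves the vector bound. ∎

We can also verify the inequality in Eq. (6). If $R\le\tau/8$, take $\alpha=(R/\tau)^{1/3}\le1/2$. Then $\operatorname{artanh}\alpha\le\alpha+4\alpha^3/9$, so $T\le\tau+13w/9$. If $R>\tau/8$, take $\alpha=1/2$. Then $T\le\tau\ln3+2R$, and $w>\tau/4$ completes the bound.

### C. Proof of Theorem 1

Positivity of the evolution gives $0\le\rho(s)\le e^\Lambda\sigma$ for all $s\ge0$. Thus $\sigma^{-1/2}X(s)\sigma^{-1/2}$ has operator norm at most $e^\Lambda$. By Lemma 2,

$$
(1-\epsilon/6)\sigma\le\rho(t)\le(1+\epsilon/6)\sigma\qquad(t\ge T).\tag{19}
$$

Property (F1) also gives

$$
\|Y(s)\|_\sigma\le e^{\Lambda/2}\sqrt{F^*}\qquad(s\ge0).\tag{20}
$$

The derivative obeys $\dot Y=\mathcal LY+\mathcal L'\rho(t)$. It converges to the traceless solution $Y_\infty$ of $\mathcal LY_\infty=-\mathcal L'\sigma$, and $F_\infty=\|Y_\infty\|_\sigma^2\le F^*$. With $Z=Y-Y_\infty$,

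$$
Z(t+h)=e^{h\mathcal L}Z(t)+G_h(t),\qquad
G_h(t)=\int_0^he^{(h-s)\mathcal L}\mathcal L'e^{s\mathcal L}ds\;X(t).\tag{21}
$$

For fixed $h$, the increment $G_h(t)$ is a fixed linear image of $X(t)$. Lemma 2 therefore applies to it, even though $Y$ itself may contain further modes. Moreover, the first identity in Eq. (21) bounds $G_h$ without any reference to the size of $\mathcal L'$:

$$
\|G_h(T)\|_\sigma\le\beta\sup_s\|G_h(s)\|_\sigma\le2\beta\sup_s\|Z(s)\|_\sigma .\tag{22}
$$

*Part (a).* Here $Z=Y$, and Eqs. (20) and (22) give $\|G_h(T)\|_\sigma\le(\epsilon/3)\sqrt{F^*}$. Evaluate Eq. (21) at $t=T$ in the norm $\|\cdot\|_{\rho(T+h)}$. Using (F2) for the first term and Eq. (19) for the second, we obtain

$$
\sqrt{F(T+h)}\le\sqrt{F(T)}+\frac{\epsilon/3}{\sqrt{1-\epsilon/6}}\sqrt{F^*}\le\sqrt{F(T)}+\frac\epsilon2\sqrt{F^*}.
$$

This holds for every $h\geq0$. Consequently,

$$
\sup_{t\le T}F(t)\ge(1-\epsilon/2)^2F^*>(1-\epsilon)F^*,
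$$

and $t_\epsilon\le T$.

*Part (b).* Now $\|Z(s)\|_\sigma\le2e^{\Lambda/2}\sqrt{F^*}$, so $\|G_h(T)\|_\sigma\le(2\epsilon/3)\sqrt{F^*}$. Equation (19) gives $\|Z(T)\|_\sigma\le3\sqrt{F^*}$. Since $Z$ is traceless,

$$
\|Z(T+h)\|_\sigma\le[3\eta(h)+2\epsilon/3]\sqrt{F^*}.
$$

By Eq. (19), $\sqrt{F(T+h)}$ differs from $\|Y(T+h)\|_\sigma$ by at most $(\epsilon/6)\sqrt{F^*}$. The triangle inequality proves Eq. (7). ∎

### D. Proof of Theorem 2

We first construct an exponential sum concentrated near $t_0$, and then realize it as a parameter derivative.

**Lemma 3.** If $8w\le\tau$ and $t_0\in[4w,\tau-4w]$, there is a real $f\in E$ with $\sup_{t\ge0}|f(t)|=1$ and $|f(t)|\le\beta$ for all $t\ge0$ with $|t-t_0|\ge4w$.

*Proof.* Let $L^2_\pm$ be the square-integrable functions supported on $\pm t\ge0$. Let $\mathcal B$ be the unitary operator on $L^2(\mathbb R)$ with Fourier multiplier $B(i\omega)$. We use the model-space decomposition [21]

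$$
L^2(\mathbb R)=L^2_-\oplus E\oplus\mathcal BL^2_+ .\tag{23}
$$

To check it, note that $\mathcal BL^2_+$ consists of the functions in $L^2_+$ whose transforms vanish at the $m$ zeros of $B$, with multiplicity. It thus has codimension $m$ in $L^2_+$. The proof of Lemma 2 shows that $\mathcal B^{-1}E\subset L^2_-$, so $E$ is its orthogonal complement there.

Set $\alpha=(R/\tau)^{1/3}<1$. Then $w=\tau\alpha^2$ and $\alpha w=R$, so $w\ge R\ge\ln72$. Consider the wave packet

$$
\phi(t)=e^{i\omega_*t}e^{-(t-t_0)^2/2s^2},\qquad s^2=4\alpha\tau,\qquad\|\phi\|_2^2=\sqrt\pi\,s .
$$

Let $J=[t_0-3w,t_0+3w]\subset[w,\infty)$. The Gaussian tail bound gives

$$
\int_{J^c}|\phi|^2\le e^{-9w^2/s^2}\|\phi\|_2^2\le e^{-2R}\|\phi\|_2^2.\tag{24}
$$

In particular, this bounds the component of $\phi$ in $L^2_-$.

The component in $\mathcal BL^2_+$ has squared norm $\int_0^\infty|\chi|^2$, where $\chi=\mathcal B^{-1}\phi$. The function $1/B$ is analytic and bounded on $\operatorname{Re}z\le0$, so we may shift the transform of $\chi$ to the line $z=-\alpha+i(\omega_*+v)$. On this line,

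$$
|\hat\phi|^2=2\pi s^2e^{2\alpha t_0+s^2(\alpha^2-v^2)} .
$$

The lower bound in Lemma 1 then gives

$$
|\hat\chi|^2=|\hat\phi/B|^2\le2\pi s^2\,e^{-2\alpha(\tau-t_0)+6\alpha^3\tau-s^2v^2/2}.
$$

Now $\alpha^3\tau=R$ and $\alpha(\tau-t_0)\ge4R$. By Plancherel's theorem,

$$
\int_0^\infty|\chi|^2\le\|e^{\alpha t}\chi\|_2^2\le\sqrt2\,e^{-2R}\|\phi\|_2^2.\tag{25}
$$

Let $f_0$ be the orthogonal projection of $\phi$ onto $E$. Equations (23)–(25) show that $\|f_0-\phi\|_2\le2e^{-R}\|\phi\|_2$. Therefore

$$
\|f_0\|_{L^2(J^c)}\le3e^{-R}\|\phi\|_2,\qquad\|f_0\|_{L^2(J)}\ge(1-3e^{-R})\|\phi\|_2 .
$$

Since $|J|=6w$ and $e^{-R}\le1/72$, the second inequality gives $\|\phi\|_2^2\le7w\sup_J|f_0|^2$.

For $t\ge1/2$ at distance at least $1/2$ from $J$, apply Eq. (17). Using $w\le\tau/8\le m/4$, we find

$$
|f_0(t)|^2\le126\,mw\,e^{-2R}\sup_J|f_0|^2\le\beta^2\sup_J|f_0|^2 .
$$

The translate $f_0(t+1/2)$ thus has the required concentration on $t\ge0$. Multiply it by a complex constant so that it equals $1$ at a point of largest modulus, and take its real part. ∎

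**Lemma 4.** Suppose that the noise is nondegenerate. For any real $f\in E$ and traceless Hermitian $U$, there is a smooth family of Lindbladians through $\mathcal L$, with constant spectrum and steady state, for which

$$
Y(t)=f(t)U-f(0)e^{t\mathcal L}U.\tag{26}
$$

*Proof.* The operators $\sigma$ and $\mathcal L^kX(0)$, $0\le k<m$, are linearly independent. Choose a real linear functional $\ell$ on Hermitian operators with

$$
\ell(\sigma)=0,\qquad\ell(\mathcal L^kX(0))=f^{(k)}(0).
$$

Then $\ell(\rho(t))=f(t)$, because both sides solve the same differential equation with the same initial data. Define

$$
\mathcal S(Q)=\ell(Q)U,\qquad\mathcal L_\theta=e^{\theta\mathcal S}\mathcal Le^{-\theta\mathcal S}.
$$

These generators are similar to $\mathcal L$ and annihilate $\sigma$. They preserve Hermiticity and annihilate the trace, so each has a Hermitian Kossakowski matrix depending continuously on $\theta$ [16]. This matrix stays positive definite for small $|\theta|$, so $\mathcal L_\theta$ is a Lindbladian there.

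Differentiating $e^{t\mathcal L_\theta}=e^{\theta\mathcal S}e^{t\mathcal L}e^{-\theta\mathcal S}$ gives Eq. (26). ∎

To prove Theorem 2, take $f$ from Lemma 3 and $\|U\|_\sigma=1$. Since $t_0\ge4w$, we have $|f(0)|\le\beta$. Equation (26) and contractivity give

$$
\big|\,\|Y(t)\|_\sigma-|f(t)|\,\big|\le\beta .
$$

The bounds $e^{-\Lambda}\sigma\le\rho(t)\le e^\Lambda\sigma$ persist for all $t\ge0$. By (F1),

$$
\sqrt{F^*}\ge(1-\beta)e^{-\Lambda/2},\qquad
\sqrt{F(t)}\le2\beta e^{\Lambda/2}\quad\text{for }|t-t_0|\ge4w .
$$

The ratio is at most $2\beta e^\Lambda/(1-\beta)\le4\epsilon/11<\epsilon/2$, which proves Eq. (9). ∎

### E. Necessity of the probe correction

Consider three populations with $\sigma=(\tfrac12-\delta,\tfrac12,\delta)$, where $0<\delta<1/4$. At rate $1$, reset the state to $\sigma$. At rate $2$, redistribute the population of levels $0$ and $2$ in the proportions $(1-2\delta,2\delta)$. Starting from level $2$, we have $\Lambda=\ln(1/\delta)$ and

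$$
q_0=(\tfrac12-\delta)(1+e^{-t}-2e^{-3t}),\qquad
q_2=\delta(1+e^{-t})+(1-2\delta)e^{-3t}.
$$

The excited eigenvalues are $-1$ and $-3$, so $\tau=8/3$ for every $\delta$.

All transition rates are positive. The construction of Lemma 4 therefore yields valid rate matrices for small $\theta$, and these define Lindbladians with jumps between the levels. Choose $f=e^{-t}-e^{-3t}$ and $U=|2\rangle\langle2|-|0\rangle\langle0|$. Then

$$
F=f^2/q_0+f^2/q_2 .
$$

The first term is at most $1$, and the second is uniformly bounded for $t\le1$. For $t\ge1$, the second term is within absolute constant factors of $\min\{e^t,e^{-2t}/\delta\}$. Hence $t_\epsilon=\Lambda/3+O(1)$ as $\delta\to0$.

### F. Proof of Proposition 3

The argument is a Doeblin minorization. Every state satisfies $\|\rho_0-\sigma\|_\sigma^2=\|\rho_0\|_\sigma^2-1\le1/\sigma_{\min}$. Applying (F3) to the projector onto a unit vector $\psi$ gives

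$$
|\langle\psi|X(s)|\psi\rangle|\le\eta(s)\sqrt{\langle\psi|\sigma|\psi\rangle/\sigma_{\min}}\le\delta\,\langle\psi|\sigma|\psi\rangle .
$$

Thus $e^{s\mathcal L}=(1-\delta)\sigma\operatorname{Tr}+\delta\Psi$, with $\Psi$ positive and trace preserving. For traceless $Q$, (F1) and (F2) yield

$$
\|e^{s\mathcal L}Q\|_{e^{s\mathcal L}\rho}\le\sqrt\delta\,\|\Psi Q\|_{\Psi\rho}\le\sqrt\delta\,\|Q\|_\rho .
$$

In the identity $Y(t+s)=e^{s\mathcal L}Y(t)+(\partial_\theta e^{s\mathcal L_\theta})\rho(t)$, the last term is the derivative at time $s$ for the probe $\rho(t)$. Consequently,

$$
\sqrt{\mathcal F(t+s)}\le\sqrt{\delta\,\mathcal F(t)}+\sqrt{\mathcal F(s)} .
$$

Taking the supremum over $t$ proves the claim. ∎

## VI. Conclusion

The Liouvillian delay sets the range of optimal sensing times for parameters that do not affect the steady state. The ceiling holds for every finite relaxing Lindbladian with a full-rank steady state. With nondegenerate noise, a full-rank probe and many overlapping modes, it is attained to leading order for each Liouvillian separately, and every earlier time can also be realized. For the four-level model, the inverse gap gives a uniform upper bound but no lower bound. With a cavity, stationary coherence is exactly the condition for estimating both coherence parameters.

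The converse has two limitations. It concerns the position of the peak, whose height can be very small for the parameters we construct. It also requires $\Delta\tau\ge8^{3/2}R$, so for small systems such as the four-level model we obtain bounds without optimal constants. Determining the range of optimal times for restricted perturbations, such as local Hamiltonian fields, remains open.
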